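\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Trip}{\mathbf{Trip}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\QTop}{\mathbf{QTop}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fS}{\boldsymbol{S}}
\newcommand{\fL}{\boldsymbol{L}}
\newcommand{\fF}{\boldsymbol{F}}
\newcommand{\fT}{\boldsymbol{T}}
\newcommand{\fU}{\boldsymbol{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pow}{\mathfrak{P}}
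\newcommand{\sub}{\operatorname{sub}}
\newcommand{\subc}{\operatorname{sub}_c}
\newcommand{\ad}[1]{\emph{Ad #1.}}

\title{The Tripos-to-Topos Biadjunction\\ by Kan Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Frey's theorem that the tripos-to-topos construction,
which is only oplax functorial on morphisms that do not preserve existential
quantification, is a special left biadjoint. The proof computes one pointwise
Kan extension and derives all 2-categorical structure and coherence from its
universal property.

No intermediate category is needed. The same computation also yields Frey's
decomposition of the biadjunction through q-toposes.
\end{abstract}

\tableofcontents

\section{Introduction}

Hyland, Johnstone and Pitts~\cite{hjp} associate a topos $\bC[\cP]$ to every
tripos $\cP$ over a category $\bC$. Relative to morphisms that preserve
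$\top$, $\wedge$ and $\exists$, this is a free construction~\cite{pitts,mr}.
But direct images and local operators need not preserve $\exists$, and so they
need not preserve the functional relations which are the arrows of $\bC[\cP]$.
They still induce functors between toposes, as was shown in~\cite{hjp} by
means of \emph{weakly complete objects}.

Frey~\cite{frey11} pointed out that this assignment does not respect
composition. For example, the diagonal $2\to2\times2$ of the two-element locale
followed by the meet $2\times 2\to 2$ is the identity, whereas the induced
functors $\Set\to\Set\times\Set\to\Set$ compose to $X\mapsto X\times X$.
Building on work of Verity~\cite{verity}, he introduced \emph{special
biadjunctions}, whose left adjoints may be oplax, and proved the following
(see also~\cite{frey15}).
\begin{quote}\itshape
The 2-functor $\fS:\Top\to\Trip$ that sends a topos to its subobject fibration
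has a special left biadjoint, given on objects by $\cP\mapsto\bC[\cP]$.
\end{quote}
His proof passes through a third kind of structure, the \emph{q-toposes}. It
develops their internal logic and their coarse objects, builds two
biadjunctions by explicit formulas, and checks the coherence axioms for each.

The proof given here rests on one formula. Let $\bX$ be the total category of
$\cP$. A morphism $f:\cP\to\fS\cD$ gives a functor $M:\bX\to\cD$, which sends a
predicate to the domain of the subobject interpreting it. In particular, there
is a canonical functor $K:\bX\to\bC[\cP]$. The transpose of $f$ is the ordinary
left Kan extension
\[
\bar f=\operatorname{Lan}_K M:\bC[\cP]\to\cD .
\]
Each comma category $K{\downarrow}X$ has binary products and a weakly terminal
object, so the colimit defining $\bar fX$ is a single quotient, and left
exactness is easy to read off. Every constraint cell of the biadjunction is
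then defined by the universal property of the Kan extension, and every
coherence axiom follows from uniqueness.

The only result of tripos theory that we import is the classical description of
the single category $\bC[\cP]$ (Theorem~\ref{thm:classical}). It says nothing
about functors out of $\bC[\cP]$. From~\cite{frey11} we use only definitions.

The ingredients have precedents. Our \emph{generic charts} are the weakly
complete objects of~\cite{hjp} in another form.
Stekelenburg~\cite[Section~2.4.3]{stek} extends left exact functors from the
assemblies of a tripos to its topos, and Frey~\cite[Examples~7.6]{frey19}
identifies the functors of~\cite{hjp} as derived functors, that is, as Kan
extensions along a localization. Our left exactness argument follows the
pattern familiar from exact completions~\cite{cv,karazeris}. The idea of
generating a lax adjunction from relative Kan extensions is due to
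Bunge~\cite{bunge} and Gray~\cite{gray}; see also
\v{S}t\v{e}p\'an~\cite{stepan}, and Walker~\cite[Section~7]{walker} for
2-categories with distinguished 1-cells. What we add is that extension along
$K$ satisfies a criterion of this kind, and that this proves all of Frey's
theorem.

\subsection{Overview of the article}

Section~\ref{sec:pre} reduces the construction of a special biadjunction to
three conditions on extensions. Section~\ref{sec:trip} recalls triposes and
constructs generic charts. Section~\ref{sec:ttt} computes the Kan extension and
completes the proof of the theorem.

Section~\ref{sec:q} is not needed for that proof. It derives Frey's two-step
decomposition from the same lemmas.

\subsection{Conventions, preliminaries}

\noindent\textbf{Notation.}
Horizontal composition is written by juxtaposition and binds more tightly than
vertical composition, written $\beta\cdot\alpha$. An oplax functor $L$ has
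constraints $\lambda_{g,f}:L(gf)\to Lg\,Lf$ and $\lambda_A:L\id_A\to\id_{LA}$.
An oplax transformation $\theta:L\to L'$ has constraints
$\theta_f:\theta_B\,Lf\to L'f\,\theta_A$ for $f:A\to B$. \emph{Left exact}
means finite limit preserving. As in~\cite{frey11}, size is handled by
universes, and limits and quotients are chosen.

\medskip
\noindent\textbf{Standard facts.}
In a regular category, regular epimorphisms are closed under composition and
pullback, and $g$ is one whenever some $gh$ is. A topos is a regular category
in which equivalence relations have effective quotients, all epimorphisms are
regular, and power objects are injective~\cite{elephant}.

Let $K:\bX\to\cE$ and $M:\bX\to\cD$ be functors, and suppose that for each
$X\in\cE$ the diagram $K{\downarrow}X\to\bX\to\cD$ has a colimit $NX$, with
injections $\bar x:M\varphi\to NX$ for $x:K\varphi\to X$. Then
\begin{equation}\label{eq:kan}
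Ng\circ\bar x=\overline{gx}
\qquad\text{and}\qquad
\gamma_\varphi=\overline{\id_{K\varphi}}
\end{equation}
define a functor $N$ and a natural transformation $\gamma:M\to NK$ which
exhibits $N$ as the left Kan extension of $M$ along $K$~\cite[X.3]{cwm}.

\section{Pre-equipments}\label{sec:pre}

\subsection{Special biadjunctions}

\begin{definition}[\cite{frey11}]
\begin{enumerate}
\item A \emph{pre-equipment} is a 2-category with a class of \emph{regular}
1-cells that contains the identities and is closed under composition and
isomorphism.
\item An oplax functor is \emph{special} if it preserves regular 1-cells, each
$\lambda_A$ is invertible, and $\lambda_{g,f}$ is invertible for regular $g$.
\item An oplax transformation $\theta$ between special functors is
\emph{special} if each $\theta_A$ is regular, and $\theta_f$ is invertible for
regular $f$.
\end{enumerate}
\end{definition}

Fix a strict special functor $G:\mathbf D\to\mathbf C$. We write $A,B,C$ for
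objects of $\mathbf C$ and $X,Y,Z$ for objects of $\mathbf D$, and we omit $G$
when it is applied to an object or a cell.

\begin{definition}[\cite{frey11}]
A \emph{special biadjunction} $L\dashv G$ consists of a special functor
$L:\mathbf C\to\mathbf D$, special transformations $\eta:\id\to GL$ and
$\ve:LG\to\id$, and invertible modifications with components
$\mu_X:\id_X\to\ve_X\eta_X$ and $\nu_A:\ve_{LA}L\eta_A\to\id_{LA}$, such that
\begin{align}
\nu_A\eta_A\cdot\ve_{LA}\eta_{\eta_A}\cdot\mu_{LA}\eta_A&=\id_{\eta_A},
\label{eq:ax1}\\
\ve_X\nu_X\cdot\ve_{\ve_X}L\eta_X\cdot\ve_X\lambda_{\ve_X,\eta_X}
\cdot\ve_XL\mu_X&=\ve_X\lambda_X.\label{eq:ax2}
\end{align}
Here the transformation $L\eta$ has at $f:A\to B$ the constraint
$\lambda_{Lf,\eta_A}\cdot L(\eta_f)\cdot\lambda_{\eta_B,f}^{-1}$.
\end{definition}

These are the two biadjunction axioms of~\cite{frey11}, written in components
and with all constraint cells shown.

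\subsection{Biadjunctions from extensions}

Suppose that for each $A\in\mathbf C$ we are given an object $LA\in\mathbf D$
and a regular 1-cell $\eta_A:A\to LA$ in $\mathbf C$.

\begin{definition}
An \emph{extension} of a 1-cell $f:A\to X$ of $\mathbf C$ is a 1-cell
$\bar f:LA\to X$ of $\mathbf D$ with a 2-cell $\gamma:f\to\bar f\eta_A$ such
that, for every $k:LA\to X$ in $\mathbf D$, the map
$\alpha\mapsto\alpha\eta_A\cdot\gamma$ is a bijection from 2-cells
$\bar f\to k$ to 2-cells $f\to k\eta_A$. We call $\alpha\eta_A\cdot\gamma$ the
\emph{transpose} of $\alpha$.
\end{definition}

A 2-cell between two extensions of $f$ that commutes with their cells $\gamma$
is invertible. Precomposing $\gamma$ with an isomorphism $f'\cong f$ gives an
extension of~$f'$.

\begin{lemma}\label{lem:criterion}
Assume that every $f:A\to X$ has an extension $(\bar f,\gamma)$, and that
\begin{itemize}
\item[\textup{(E1)}] $(\id_{LA},\id)$ is an extension of $\eta_A$;
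\item[\textup{(E2)}] for regular $h:X\to Y$ in $\mathbf D$, the pair
$(h\bar f,h\gamma)$ is an extension of $hf$;
\item[\textup{(E3)}] if $f$ is regular, then $\bar f$ is regular and $\gamma$
is invertible.
\end{itemize}
Then the $LA$ and $\eta_A$ are part of a special biadjunction $L\dashv G$.
\end{lemma}

\begin{proof}
\emph{The functor and the unit.}
For $f:A\to B$, let $(Lf,\eta_f)$ be an extension of $\eta_Bf$. For
$\alpha:f\to f'$ and $g:B\to C$, define $L\alpha$, $\lambda_{g,f}$ and
$\lambda_A$ by their transposes:
\begin{equation}\label{eq:L}
\begin{gathered}
(L\alpha)\eta_A\cdot\eta_f=\eta_{f'}\cdot\eta_B\alpha,\qquad
\lambda_A\eta_A\cdot\eta_{\id_A}=\id,\\
\lambda_{g,f}\eta_A\cdot\eta_{gf}=Lg\,\eta_f\cdot\eta_gf .
\end{gathered}
\end{equation}
By uniqueness, $L$ is functorial on 2-cells. In each remaining axiom for an
oplax functor, \eqref{eq:L} and interchange give both sides the same transpose.
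It is $Lg'\,\eta_{f'}\cdot\eta_{g'}f'\cdot\eta_C\beta\alpha$ for naturality of
$\lambda$ in $\alpha:f\to f'$ and $\beta:g\to g'$, it is
$Lh\,Lg\,\eta_f\cdot Lh\,\eta_gf\cdot\eta_hgf$ for associativity, and it is
$\eta_f$ for the two unit laws. The equations~\eqref{eq:L} themselves say that
$\eta$ is an oplax transformation.

By (E1), $\lambda_A$ is invertible. Let $g$ be regular. By (E3), $Lg$ is regular
and $\eta_g$ is invertible. By (E2),
$(Lg\,Lf,\;Lg\,\eta_f\cdot\eta_gf)$ is then an extension of $\eta_Cgf$, so
$\lambda_{g,f}$ is invertible. Thus $L$ and $\eta$ are special.

\smallskip
\emph{The counit and the modifications.}
Let $(\ve_X,\mu_X)$ be an extension of $\id_X$. By (E3), $\ve_X$ is regular and
$\mu_X$ is invertible. So by (E2), each $f:A\to X$ has the extension
$(\ve_XLf,\;\ve_X\eta_f\cdot\mu_Xf)$. Write
\[
\alpha^\flat=\alpha\eta_A\cdot\ve_X\eta_f\cdot\mu_Xf
\]
for the corresponding transpose of $\alpha:\ve_XLf\to k$. For $h:X\to Y$ in
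$\mathbf D$, define $\ve_h:\ve_YLh\to h\ve_X$, and also $\nu_A$, by
\[
\ve_h^\flat=h\mu_X,\qquad \nu_A^\flat=\id_{\eta_A}.
\]
The first equation is the modification axiom for $\mu$, and the second
is~\eqref{eq:ax1}. By (E2), $\ve_h$ is invertible for regular $h$. By (E1),
$\nu_A$ is invertible.

\smallskip
\emph{The remaining axioms.}
Put $\kappa_{h,f}=\ve_hLf\cdot\ve_Y\lambda_{h,f}$. For
$\alpha:\ve_XLf\to k$, $\beta:f'\to f$ and $g:B\to A$ we have
\begin{align*}
(\alpha\cdot\ve_XL\beta)^\flat&=\alpha^\flat\cdot\beta, &
(\ve_X\lambda_X)^\flat&=\mu_X,\\
(\alpha Lg\cdot\ve_X\lambda_{f,g})^\flat&=k\eta_g\cdot\alpha^\flat g, &
(h\alpha\cdot\kappa_{h,f})^\flat&=h\alpha^\flat .
\end{align*}
The first three rules are the three equations~\eqref{eq:L} combined with
interchange, and the fourth follows by applying the third to $\ve_h$. Five
axioms remain. For each, these rules give both sides the transpose on the right:
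\[
\begin{array}{r@{\;}l@{\qquad}l}
\ve_{h'}\cdot\ve_YL\beta&=\beta\ve_X\cdot\ve_h & h'\mu_X\cdot\beta\\[2pt]
\ve_{\id_X}&=\ve_X\lambda_X & \mu_X\\[2pt]
k\ve_h\cdot\kappa_{k,h}&=\ve_{kh} & kh\mu_X\\[2pt]
Lf\,\nu_A\cdot\kappa_{Lf,\eta_A}\cdot\ve_{LB}L(\eta_f)
 &=\nu_BLf\cdot\ve_{LB}\lambda_{\eta_B,f} & \eta_f\\[2pt]
\ve_X\nu_X\cdot\kappa_{\ve_X,\eta_X}\cdot\ve_XL\mu_X&=\ve_X\lambda_X & \mu_X.
\end{array}
\]
Here $\beta:h\to h'$, $k:Y\to Z$ and $f:A\to B$. The first three lines make
$\ve$ an oplax transformation, the fourth makes $\nu$ a modification, and the
last is~\eqref{eq:ax2}.
\end{proof}

\section{Triposes}\label{sec:trip}

\begin{definition}
A \emph{tripos} over a finite product category $\bC$ is a fibration
$\cP:\bX\to\bC$ with the following properties.
\begin{enumerate}
\item The fibers $\cP_A$ are Heyting algebras, and the reindexing maps $u^*$
are homomorphisms.
\item There are adjoints $\exists_u\dashv u^*\dashv\forall_u$, and
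quantification along maps $\id\times v$ commutes with reindexing along maps
$u\times\id$.
\item For each $A$ there are an object $\pow A$ and a predicate
${\ni_A}\in\cP_{\pow A\times A}$ such that every predicate on $B\times A$ is
$(u\times A)^*(\ni_A)$ for some $u:B\to\pow A$.
\end{enumerate}
A \emph{morphism} $(F,\Phi):\cP\to\cQ$ consists of a finite product preserving
functor $F$ between the bases and finite meet preserving maps
$\Phi:\cP_A\to\cQ_{FA}$ natural in $A$. It is \emph{regular} if
$\Phi\exists_u=\exists_{Fu}\Phi$ for all $u$. A 2-cell
$(F,\Phi)\to(F',\Phi')$ is a natural transformation $\alpha:F\to F'$ with
$\Phi\varphi\le\alpha_A^*\Phi'\varphi$ for all $\varphi\in\cP_A$. This defines
the pre-equipment $\Trip$.
\end{definition}

The pre-equipment $\Top$ consists of toposes, left exact functors and natural
transformations, a functor being regular if it preserves epimorphisms. Left
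exact functors act on subobjects, and regular ones preserve images. Hence
subobject fibrations give a strict special functor $\fS:\Top\to\Trip$.

The category $\bC[\cP]$ has the partial equivalence relations $(A,\rho)$ of
$\cP$ as objects and the functional relations as arrows. We need only the
following about it.

\begin{theorem}[{\cite{hjp}; for finite product bases, \cite[Sections~3 and~4]{pitts}}]
\label{thm:classical}
The category $\bC[\cP]$ is a topos. There are a finite product preserving
functor $\Delta:\bC\to\bC[\cP]$ and order isomorphisms
$\cP_A\cong\sub(\Delta A)$ natural in $A$. Each object $(A,\rho)$ is a quotient
of a subobject of $\Delta A$.
\end{theorem}

We denote the resulting tripos morphism by $\eta_\cP:\cP\to\fS\,\bC[\cP]$.

\subsection{Models}

An arrow in $\bX$ from $\varphi\in\cP_A$ to $\psi\in\cP_B$ is an arrow
$u:A\to B$ with $\varphi\le u^*\psi$. It is \emph{cocartesian} if
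$\psi=\exists_u\varphi$. The category $\bX$ has the terminal object
$\top\in\cP_1$ and products
$\varphi\times\psi=\pi_1^*\varphi\wedge\pi_2^*\psi$.

A \emph{model} of $\cP$ in a topos $\cD$ is a morphism
$f=(F,\Phi):\cP\to\fS\cD$. It determines a functor $|f|:\bX\to\cD$, which sends
$\varphi$ to the domain of the subobject $\Phi\varphi$ and $u$ to the
restriction of $Fu$. For left exact $H$ we identify $|Hf|$ with $H|f|$ through
the canonical isomorphism.

We call $f$ \emph{full} if the maps $\Phi:\cP_A\to\sub(FA)$ are order
isomorphisms. Full models are regular, since isomorphisms that commute with
reindexing also commute with its left adjoints.

\begin{lemma}\label{lem:models}
Let $f$ and $g$ be models of $\cP$ in $\cD$.
\begin{enumerate}
\item $|f|$ preserves finite products. It sends meets of predicates below
$\varphi$ to intersections of subobjects of $|f|\varphi$.
\item 2-cells $f\to g$ correspond bijectively to natural transformations
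$|f|\to|g|$.
\item If $f$ is regular and $u$ is cocartesian, then $|f|u$ is epic. If $f$ is
full and $|f|u$ is epic, then $u$ is cocartesian.
\end{enumerate}
\end{lemma}

\begin{proof}
\ad1 $F$ preserves products, and $\Phi$ preserves meets and reindexing.

\ad2 Since $|g|\varphi\to|g|\top_A$ is monic for $\varphi\in\cP_A$, a natural
transformation is determined by its components at the predicates $\top_A$. The
inequality in the definition of a 2-cell says exactly that these components
restrict to all $\varphi$.

\ad3 For $u:\varphi\to\psi$, the arrow $|f|u$ is epic iff
$\Phi\psi=\exists_{Fu}\Phi\varphi$. For regular $f$ this reads
$\Phi\psi=\Phi\exists_u\varphi$.
\end{proof}

\subsection{Charts}

Let $\eta$ be a full model of $\cP$ in $\cE$, with base functor $\Delta$, and
put $K=|\eta|$. By fullness, $u:A\to B$ is an arrow $\varphi\to\psi$ as soon as
$\Delta u$ maps $K\varphi$ into $K\psi$.

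\begin{definition}
A \emph{chart} of $X\in\cE$ is an object $x:K\varphi\to X$ of
$K{\downarrow}X$. A chart $w:K\omega\to X$ is \emph{generic} if every chart of
$X$ has the form $w\circ Ku$. The full model $\eta$ is an \emph{envelope} if
every object of $\cE$ has a generic chart that is a regular epimorphism.
\end{definition}

The pullback of two charts $x:K\varphi\to X$ and $y:K\psi\to X$ is a subobject
of $K(\varphi\times\psi)$. By fullness it is $K[x,y]$ for a unique predicate
$[x,y]\le\varphi\times\psi$. For $u:\theta\to\varphi$ and $v:\theta\to\psi$, we
then have
\begin{equation}\label{eq:prod}
\langle u,v\rangle\text{ is an arrow }\theta\to[x,y]
\quad\text{iff}\quad x\circ Ku=y\circ Kv .
\end{equation}

\begin{lemma}\label{lem:generic}
A full model in a topos is an envelope if every object has an epic chart. In
particular, $\eta_\cP$ is an envelope.
\end{lemma}

\begin{proof}
Let $e:K\varphi\to X$ be epic, with $\varphi\in\cP_A$. Sending an element of $X$
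to its fiber under $e$ defines a monomorphism $m:X\to\Omega^{\Delta A}$. Let
$c:\Delta\pow A\to\Omega^{\Delta A}$ classify $K(\ni_A)$. Any arrow
$\Delta B\to\Omega^{\Delta A}$ classifies $K\theta$ for a predicate $\theta$ on
$B\times A$. Writing $\theta=(u\times A)^*(\ni_A)$, we see that the arrow is
$c\circ\Delta u$.

By fullness, the pullback of $c$ along $m$ is a chart $w:K\omega\to X$ with
$\omega\in\cP_{\pow A}$. Let $y:K\psi\to X$ be any chart, with $\psi\in\cP_B$.
As $\Omega^{\Delta A}$ is injective, $my$ extends to an arrow on $\Delta B$,
which we can write as $c\circ\Delta u$. Then $\Delta u$ maps $K\psi$ into
$K\omega$, and $y=w\circ Ku$. So $w$ is generic. It is epic because $e$ factors
through it.
\end{proof}

\section{The tripos-to-topos construction}\label{sec:ttt}

In the next three lemmas, $\eta:\cP\to\fS\cE$ is an envelope and
$f:\cP\to\fS\cD$ is any model. We put $K=|\eta|$ and $M=|f|$.

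\subsection{The Kan extension}

\begin{lemma}\label{lem:colimit}
For $X\in\cE$, the diagram $K{\downarrow}X\to\bX\xrightarrow{M}\cD$ has a
colimit $\bar fX$. Its injections $\bar x$ have the following properties.
\begin{enumerate}
\item For all charts $x,y$ of $X$, the pullback of $\bar x$ and $\bar y$ is
$M[x,y]$.
\item For a generic chart $w:K\omega\to X$, the arrow $\bar w$ is a coequalizer
of the projections $M[w,w]\rightrightarrows M\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $D\in\cD$. On pairs $(x,a)$ of a chart $x:K\varphi\to X$ and an arrow
$a:D\to M\varphi$, define
\[
(x,a)\sim(y,b)\quad\text{iff}\quad
\langle a,b\rangle\text{ factors through }M[x,y].
\]
Applying $M$ to the arrow $\langle\id,u\rangle$ given by~\eqref{eq:prod}, we get
\begin{equation}\label{eq:move}
(y\circ Ku,\,a)\sim(y,\,Mu\circ a).
\end{equation}
In particular, $\sim$ is reflexive. It is symmetric because the twist is an
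arrow $[x,y]\to[y,x]$. For transitivity, let $(x,a)\sim(y,b)\sim(z,c)$, where
the charts are defined on $\varphi,\psi,\theta$, and put
$\tau=([x,y]\times\theta)\wedge(\varphi\times[y,z])$. By
Lemma~\ref{lem:models}.1, $\langle a,b,c\rangle$ factors through $M\tau$.
By~\eqref{eq:prod}, $\langle\pi_1,\pi_3\rangle$ is an arrow $\tau\to[x,z]$.
Hence $(x,a)\sim(z,c)$.

So for a generic chart $w$, the subobject $M[w,w]$ is an equivalence relation on
$M\omega$. Let $q:M\omega\to\bar fX$ be its effective quotient, and put
$\bar x=q\circ Mu$ for $x=w\circ Ku$. If also $y=w\circ Kv$, then effectiveness
and~\eqref{eq:move} give
\[
\bar xa=\bar yb
\quad\text{iff}\quad (w,Mu\circ a)\sim(w,Mv\circ b)
\quad\text{iff}\quad (x,a)\sim(y,b).
\]
The case $(x,a)=(y,b)$ shows that $\bar x$ does not depend on $u$. Hence the
$\bar x$ form a cocone with $\bar w=q$. The general case is statement~1.

If $(t_x)$ is any cocone, then $t_w$ coequalizes the projections, since
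$w\circ K\pi_1=w\circ K\pi_2$ on $K[w,w]$. So $t_w=tq$ for a unique $t$, and
$t_x=t_w\circ Mu=t\bar x$ for all $x$. Thus we have a colimit. Statement~2
follows because $w$ was an arbitrary generic chart and colimits are unique.
\end{proof}

By~\eqref{eq:kan} we obtain the left Kan extension $\bar f:\cE\to\cD$ of $M$
along $K$, with unit $\gamma:M\to\bar fK$.

\begin{lemma}\label{lem:lex}
The functor $\bar f$ is left exact.
\end{lemma}

\begin{proof}
The chart $K\top_1\to1$ is generic. So $\bar f1$ is a quotient of
$M\top_1\cong1$, and hence terminal.

Let $W$ be the pullback of $g:X\to Z$ and $h:Y\to Z$, with projections $p$ and
$r$, and let $k:\bar fW\to\bar fX\times_{\bar fZ}\bar fY$ be the comparison
arrow. Generic charts $x:K\varphi\to X$ and $y:K\psi\to Y$ induce a chart
$z:K[gx,hy]\to W$. It is generic: given a chart of $W$, factor its two
components through $x$ and $y$ and apply~\eqref{eq:prod}. Hence
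$\bar x,\bar y,\bar z$ are regular epimorphisms.

By Lemma~\ref{lem:colimit}.1, $M[gx,hy]=M\varphi\times_{\bar fZ}M\psi$, and
$k\bar z$ is the arrow $\bar x\times_{\bar fZ}\bar y$. This is a composite of
pullbacks of $\bar x$ and $\bar y$, so it is a regular epimorphism too. Since
$k\bar z=\langle\overline{pz},\overline{rz}\rangle$ and $p,r$ are jointly monic,
its kernel pair is
\[
M[pz,pz]\cap M[rz,rz]=M\bigl([pz,pz]\wedge[rz,rz]\bigr)=M[z,z].
\]
Thus $\bar z$ and $k\bar z$ are regular epimorphisms with the same kernel pair,
and $k$ is invertible.
\end{proof}

By Lemmas~\ref{lem:models}.2 and~\ref{lem:lex}, the pair $(\bar f,\gamma)$ is an
extension of $f$ along $\eta$ in the sense of Section~\ref{sec:pre}.

\subsection{The biadjunction \texorpdfstring{$\fL\dashv\fS$}{L, S}}

\begin{lemma}\label{lem:conditions}
\begin{enumerate}
\item $(\id_\cE,\id)$ is an extension of $\eta$.
\item For regular $H:\cD\to\cD'$, the pair $(H\bar f,H\gamma)$ is an extension
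of $Hf$.
\item If $f$ is regular, then $\bar f$ preserves epimorphisms, and every
$\gamma_\varphi$ is both monic and epic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w:K\omega\to X$ be a generic chart that is a regular epimorphism. By
Lemma~\ref{lem:colimit}.2, a cocone is a colimit as soon as its component at $w$
is a coequalizer of the two projections.

\ad1 For $M=K$, the charts themselves form a cocone with vertex $X$, and $w$ is
the coequalizer of its kernel pair $K[w,w]$.

\ad2 The arrow $H\bar w$ is a regular epimorphism with kernel pair $HM[w,w]$, so
the $H\bar x$ form a colimit cocone.

\ad3 We claim that $\bar x$ is epic for every epic chart $x$ of $X$. Consider
$\pi_2:[x,w]\to\omega$. The arrow $K\pi_2$ is a pullback of $x$, hence epic. By
Lemma~\ref{lem:models}.3, $\pi_2$ is cocartesian and $M\pi_2$ is epic. So
$\bar x\circ M\pi_1=\bar w\circ M\pi_2$ is epic, which proves the claim.

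If $e:X\to Y$ is epic, the claim shows that
$\bar fe\circ\bar w=\overline{ew}$ is epic, and hence so is $\bar fe$. It also
shows that $\gamma_\varphi=\overline{\id_{K\varphi}}$ is epic. Finally, $K$
inverts the diagonal $\delta:\varphi\to[\id_{K\varphi},\id_{K\varphi}]$, so
$M\delta$ is epic by Lemma~\ref{lem:models}.3. By Lemma~\ref{lem:colimit}.1,
$M\delta$ is the diagonal of the kernel pair of $\gamma_\varphi$. The two
projections of this kernel pair therefore agree, and $\gamma_\varphi$ is monic.
\end{proof}

\begin{theorem}[Frey]\label{thm:main}
The 2-functor $\fS:\Top\to\Trip$ has a special left biadjoint $\fL$, with
$\fL\cP=\bC[\cP]$ and unit components $\eta_\cP$.
\end{theorem}

\begin{proof}
Each $\eta_\cP$ is regular, and is an envelope by Lemma~\ref{lem:generic}. So
all extensions exist. In a topos, an arrow that is monic and epic is invertible,
hence Lemma~\ref{lem:conditions} gives (E1)--(E3). Apply
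Lemma~\ref{lem:criterion}.
\end{proof}

\section{Q-toposes}\label{sec:q}

We now recover the decomposition of $\fL$. The definitions and the main
statements are Frey's; both biadjunctions will come from Section~\ref{sec:ttt}.

A \emph{cocover} is a monomorphism that is right orthogonal to all epimorphisms.
Cocovers include the equalizers and are closed under composition and pullback.
We write $\subc(A)$ for the poset of cocovers into $A$.

\begin{definition}
A \emph{q-topos} is a finite limit category in which each presheaf
$\subc(-\times A)$ is represented by an object $PA$, equivalence relations that
are cocovers have effective quotients, and regular epimorphisms are stable under
pullback. The pre-equipment $\QTop$ consists of q-toposes, left exact functors
and natural transformations. A functor is regular if it preserves both
epimorphisms and regular epimorphisms. We write $\fU:\Top\to\QTop$ for the
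inclusion.
\end{definition}

\subsection{The fibration of cocovers}

\begin{lemma}\label{lem:qtopos}
Let $\cC$ be a q-topos.
\begin{enumerate}
\item $\cC$ is a regular category, and every cocover is an equalizer.
\item The cocovers form a tripos $\fS\cC$, which satisfies the Beck--Chevalley
condition for all pullbacks.
\item An arrow $e$ is epic iff $\exists_e\top=\top$. Epimorphisms are stable
under pullback, and every arrow is an epimorphism followed by a cocover.
\end{enumerate}
\end{lemma}

\begin{proof}
The arguments are the usual ones for toposes; compare~\cite{ls}.

\ad1 Kernel pairs are cocovers, so they have coequalizers. A cocover $m$ into
$A$ is the equalizer of the arrows $A\to\Omega=P1$ classifying $m$ and $\id_A$.

\ad2 Meets are pullbacks. For $g:A\to B$ and $m\in\subc(A)$, let $\forall_gm$ be
the equalizer of the arrows $B\to PA$ classifying $\langle g,\id\rangle$ and
$\langle g,\id\rangle m$. An arrow $D\to B$ factors through $\forall_gm$ iff
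$D\times_BA\to A$ factors through $m$. This gives $g^*\dashv\forall_g$, the
Beck--Chevalley condition for $\forall$, and a pullback-stable implication
$(m\Rightarrow n)=\forall_mm^*n$. With $p$ ranging over $\Omega$, the standard
second order formulas
\begin{gather*}
\bot=\forall p.\,p,\qquad
m\vee n=\forall p.\,\bigl((m\Rightarrow p)\wedge(n\Rightarrow p)\bigr)
\Rightarrow p,\\
\exists_gm=\forall p.\,\bigl(\forall_{g\times\Omega}(m\Rightarrow p)\bigr)
\Rightarrow p
\end{gather*}
give joins and left adjoints. Indeed, $m,n\le m\vee n$ and $m\le g^*\exists_gm$
hold by modus ponens, and minimality follows by substituting any competing
predicate for $p$. Reindexing preserves joins because it has a right adjoint,
and the Beck--Chevalley condition passes to $\exists$ by adjointness. Finally,
take $\pow A=PA$.

\ad3 Equalizers are cocovers, and epic cocovers are invertible. So $e$ is epic
iff it factors through no proper cocover, that is, iff $\exists_e\top=\top$.
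This condition is stable under pullback by~2. Any arrow $g$ factors through the
least cocover $\exists_g\top$, and the first factor is epic because cocovers
compose.
\end{proof}

It follows that left exact functors preserve cocovers, and that regular ones
preserve $\exists$. So $\fS$ extends to a strict special functor
$\QTop\to\Trip$. By naturality, the 2-cells $\fS H\to\fS H'$ are all the natural
transformations $H\to H'$.

Lemmas~\ref{lem:models} and \ref{lem:colimit}--\ref{lem:conditions}, and the
definition of $[x,y]$, use only the following properties of toposes.
\begin{itemize}
\item They are regular categories, and epimorphisms are stable under pullback.
\item Subobjects include the equalizers, and form a factorization system with
the epimorphisms.
\item Subobjects that are equivalence relations have effective quotients.
\item Regular 1-cells preserve regular epimorphisms.
\end{itemize}
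By Lemma~\ref{lem:qtopos}, \emph{these four lemmas therefore hold for q-toposes,
with the same proofs}, when `subobject' is read as `cocover'.

\subsection{The biadjunction \texorpdfstring{$\fF\dashv\fS$}{F, S}}

Let $\cE=\bC[\cP]$ and $K=|\eta_\cP|$. The objects of the category $\fF\cP$ are
the epic charts in $\cE$. An arrow from $x:K\varphi\to X$ to $y:K\psi\to Y$ is an
arrow $g:X\to Y$ which is \emph{tracked} by some $u:\varphi\to\psi$, meaning that
$gx=y\circ Ku$. There is a faithful functor $J:\fF\cP\to\cE$ with $Jx=X$, and a
functor $K':\bX\to\fF\cP$ with $K'\varphi=\id_{K\varphi}$.

The assignment $x\mapsto[x,x]$ is an equivalence from $\fF\cP$ to Frey's
category of partial equivalence relations and classes of base maps. Indeed,
every partial equivalence relation arises from its quotient in $\cE$. For
$\rho=[x,x]$ and $\sigma=[y,y]$, a base map $u$ tracks an arrow iff
$\rho(a,a')\vdash\sigma(ua,ua')$, and two such maps $u,v$ track the same arrow
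iff $\rho(a,a)\vdash\sigma(ua,va)$.

\begin{lemma}\label{lem:FP}
\begin{enumerate}
\item $\fF\cP$ has finite limits. The functor $J$ preserves them and has a right
adjoint.
\item $J$ induces isomorphisms $\subc(x)\cong\sub(Jx)$.
\item Equivalence relations that are cocovers have effective quotients. An arrow
$e:x\to y$ is a regular epimorphism iff all arrows $K'\theta\to y$ lift
through~$e$.
\item $\fF\cP$ is a q-topos, and $K'=|\eta'_\cP|$ for an envelope
$\eta'_\cP:\cP\to\fS\fF\cP$ with $J\eta'_\cP\cong\eta_\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ad1 Finite products are products of charts. For a subobject $V$ of $Jx$,
pulling back $x$ gives an epic chart $x|_V$ of $V$ and a monomorphism
$x|_V\to x$, which we call a \emph{restriction}. An arrow $g:y\to x$ factors
through $x|_V$, with the same tracker, iff $Jg$ factors through $V$. So
restrictions to equalizers are equalizers. The right adjoint sends $X$ to a
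generic chart of $X$, for which every arrow $Jy\to X$ is tracked.

\ad2 Being a faithful left adjoint, $J$ preserves and reflects epimorphisms. So
the factorization property above makes restrictions cocovers, and every arrow is
an epimorphism followed by the restriction to its image. For a cocover, this
epimorphism is invertible by orthogonality.

\ad3 By 2, such a relation on $x$ is the restriction of $x\times x$ to an
equivalence relation on $Jx$. Let $q$ be its quotient in $\cE$. Then
$q:x\to qx$ has the given kernel pair. It is the coequalizer, because $g$ and
$gq$ have the same trackers. Thus the regular epimorphisms are, up to
isomorphism, the arrows $q:x\to qx$ with $q$ epic in $\cE$.

These have the lifting property, since $qx\circ Ku$ lifts to $x\circ Ku$.
Conversely, if $e$ has it, then lifting $y:K'\psi\to y$ gives $y=ex\circ Ku$ for
some $u$. So $Je$ is epic and $\id_{Jy}$ is tracked in both directions between
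$ex$ and $y$. Hence $e$ is isomorphic to $x\to ex$.

\ad4 The lifting property is stable under pullback, and
$\subc(-\times x)\cong\cE(J-,\Omega^{Jx})$ is representable by~1. So $\fF\cP$ is
a q-topos. The functor $A\mapsto K'\top_A$ and the isomorphisms
$\cP_A\cong\sub(\Delta A)\cong\subc(K'\top_A)$ form the full model $\eta'_\cP$.
For each object $x$, the chart $x:K'\varphi\to x$ is generic by the definition
of tracking, and is a regular epimorphism by~3.
\end{proof}

\begin{theorem}[Frey]
The envelopes $\eta'_\cP$ are the unit of a special biadjunction
$\fF\dashv\fS:\QTop\to\Trip$.
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:criterion}.
Lemmas~\ref{lem:colimit}--\ref{lem:conditions} give everything except two points
in (E3). First, the identity chart of $K'\varphi$ is generic. So the
monomorphism $\gamma_\varphi$ is a regular epimorphism, hence invertible.
Second, if $e$ is a regular epimorphism and $w$ is a generic chart of its
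domain, then $ew$ is generic by Lemma~\ref{lem:FP}.3. So
$\overline{ew}=\bar fe\circ\bar w$ is a regular epimorphism, and therefore so is
$\bar fe$.
\end{proof}

In terms of partial equivalence relations, Lemma~\ref{lem:colimit} lets us
choose $\fF(F,\Phi)$ to send $(A,\rho)$ to $(FA,\Phi\rho)$ and a tracker $u$ to
$Fu$. The unit constraints are then tracked by identities, so identity cells
$\lambda$ solve~\eqref{eq:L}. This is Frey's strict 2-functor.

\subsection{The biadjunction \texorpdfstring{$\fT\dashv\fU$}{T, U}}

For a q-topos $\cC$, put $\fT\cC=\cC[\fS\cC]$. An object $C$ of $\cC$ is
\emph{coarse} if arrows into $C$ extend along all arrows that are both monic and
epic.

\begin{lemma}\label{lem:T}
\begin{enumerate}
\item $\eta_{\fS\cC}=\fS\Delta$ for a regular 1-cell $\Delta:\cC\to\fT\cC$.
\item Let $J:\cC\to\cE$ be a left exact functor into a topos such that $\fS J$
is an envelope. Then $J$ has a full and faithful right adjoint, whose essential
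image consists of the coarse objects.
\end{enumerate}
\end{lemma}

\begin{proof}
\ad1 Write $\eta_{\fS\cC}=(\Delta,\Phi)$. Being regular, it preserves the
equality predicates $\exists_\delta\top$. So $\Phi$ sends the equalizer of any
$g,h$ to the equalizer of $\Delta g,\Delta h$. Applied to kernel pairs, this
shows that $\Delta$ preserves monomorphisms. For a cocover $m$ we now get
$\Phi m=\Phi\exists_m\top=\exists_{\Delta m}\top=\Delta m$. Hence $\Delta$
preserves equalizers, and $(\Delta,\Phi)=\fS\Delta$. It preserves epimorphisms by
Lemma~\ref{lem:qtopos}.3, and these are all regular in $\fT\cC$.

\ad2 As the model $\fS J$ is full, $J$ reflects invertibility of equalizers and
the condition $\exists_e\top=\top$. So it is faithful, and it preserves and
reflects both monomorphisms and epimorphisms.

Every $X\in\cE$ is a quotient of some $JA$. Thus it embeds into $\Omega^{JA}$,
and is an equalizer of two arrows $\Omega^{JA}\to\Omega^{J1}$. The presheaves
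$\cE(J-,\Omega^{JB})\cong\subc(-\times B)$ are representable, hence so is
$\cE(J-,X)$. This gives the right adjoint $I$.

The counit $c:JIX\to X$ is epic, since the quotient map $JA\to X$ factors
through it. By fullness of the model, its kernel pair has the form $Jp,Jr$, and
$c\circ Jp=c\circ Jr$ implies $p=r$. So $c$ is invertible.

Since $J$ inverts arrows that are monic and epic, each $IX$ is coarse. The unit
$C\to IJC$ is inverted by $J$, so it is monic and epic. If $C$ is coarse, it has
a retraction and is therefore invertible.
\end{proof}

\begin{theorem}[Frey]
The functors $\Delta:\cC\to\fT\cC$, which are up to equivalence the reflections
onto the coarse objects, are the unit of a special biadjunction $\fT\dashv\fU$.
Moreover, $\fT\fF\simeq\fL$.
\end{theorem}

\begin{proof}
Since $\fS$ is bijective on 2-cells, an extension of $H$ along $\Delta$ is the
same as an extension of $\fS H$ along $\eta_{\fS\cC}$. So the hypotheses of
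Lemma~\ref{lem:criterion} were verified in the proof of Theorem~\ref{thm:main}.

By Lemmas~\ref{lem:FP}.2 and~\ref{lem:generic}, Lemma~\ref{lem:T}.2 applies to
$J:\fF\cP\to\bC[\cP]$ as well as to $\Delta:\fF\cP\to\fT\fF\cP$. Hence
$\fT\fF\cP\simeq\bC[\cP]$, and under this equivalence the composite unit
$\Delta\eta'_\cP$ corresponds to $\eta_\cP$.

For $f:\cP\to\cQ$, condition (E2) makes $\Delta\circ\fF f$ an extension of
$\Delta\eta'_\cQ f$ along $\eta'_\cP$. In turn, $\fT\fF f$ is an extension of
$\Delta\circ\fF f$ along $\Delta$. Composing the two bijections, we see that
$\fT\fF f$ is an extension of $\Delta\eta'_\cQ f$ along $\Delta\eta'_\cP$, which
is the defining property of $\fL f$. Finally, the composite unit is an oplax
transformation. So the constraints of $\fT\fF$ and its action on 2-cells satisfy
the equations~\eqref{eq:L} that define those of~$\fL$.
\end{proof}

\section{Epilogue: two observations}

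The proof gives a description of the theorem on hom-categories. The restriction
functor
\[
\Top(\bC[\cP],\cD)\longrightarrow\Trip(\cP,\fS\cD),\qquad
H\mapsto\fS H\circ\eta_\cP ,
\]
has the left adjoint $f\mapsto\bar f$. By (E3) the unit is invertible at regular
$f$, and by (E1) and (E2) the counit is invertible at regular $H$. So the
adjunction restricts to an equivalence on regular 1-cells, which is the
universal property known from~\cite{pitts,mr}. The functor $\fL$ is only oplax
because a left exact functor need not preserve the quotient in
Lemma~\ref{lem:colimit}.

That lemma also computes the example of the introduction. For the locale
$2\times2$, a chart of $(X_1,X_2)\in\Set\times\Set$ is a set with a partial map
to each $X_i$. The set $(X_1+1)\times(X_2+1)$ carries a generic chart. The model
induced by $\wedge:2\times2\to2$ selects the elements at which both partial maps
are defined, and relates two of them when both values agree. The quotient is
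$X_1\times X_2$.

\end{document}
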